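\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\setmp}{\{-1,+1\}}

\begin{document}

\title{A short proof of the parity bound in vector balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We consider the shortest signed sum $\pm v_1 \pm \dotsb \pm v_n$ of unit vectors $v_1,\dotsc,v_n\in\RR^d$.
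  Its norm never exceeds $\sqrt{d}$, and Hollom and Sorkin proved that, when $n\not\equiv d \pmod 2$, it is at most $\sqrt{d-\eps}$ with $\eps = 2^{-200}d^{-112}$.
  Zhao and Li have since obtained the optimal value $\eps=1$.
  Both proofs are intricate.

  We give a self-contained, one-page proof of the theorem of Hollom and Sorkin, with $\eps = 1/(4d+1)$.
  A few further lines give $\eps=1/5$, and also the bound $d-1/3$ for an arbitrary norm.
\end{abstract}

\maketitle


\section{Introduction}
\label{sec:intro}

Given unit vectors $v_1,\dotsc,v_n\in\RR^d$, the \emph{vector balancing} problem asks how close to the origin one can bring a \emph{signed sum} $\eta_1v_1+\dotsb+\eta_nv_n$, where $\eta_1,\dotsc,\eta_n\in\setmp$.
The \emph{reverse Littlewood--Offord} problem goes on to ask how many choices of signs come that close.
The benchmark for both questions was set by Beck \cite{Beck}.

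\begin{theorem}[Beck]
\label{thm:beck}
    For each $d\geq1$ there is $c_d>0$ such that, whenever $v_1,\dotsc,v_n$ lie in the Euclidean unit ball of $\RR^d$, at least $c_d2^nn^{-d/2}$ choices of signs give a signed sum of norm at most $\sqrt d$.
\end{theorem}

If each vector of an orthonormal basis is repeated an odd number of times, then no signed sum is shorter than $\sqrt d$.
This example needs $n\equiv d\pmod 2$, and the main theorem of Hollom and Sorkin \cite[Theorem 1.2]{HS} says that a smaller radius suffices for the other parity.
The purpose of this note is to give a simple proof of their theorem, in the following form.

\begin{theorem}
\label{thm:balancing}
    Let $d\geq1$ and $\eps=1/(4d+1)$.
    If $v_1,\dotsc,v_n\in\RR^d$ are unit vectors and $n\not\equiv d\pmod 2$, then some $\eta_1,\dotsc,\eta_n\in\setmp$ satisfy
    \begin{equation*}
        \norm[\Big]{\sum_{i=1}^n\eta_iv_i}\leq\sqrt{d-\eps}.
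    \end{equation*}
\end{theorem}

Here $\norm{\cdot}$ is the Euclidean norm.
In \cite{HS} the result is proved for $d\geq3$ with $\eps=2^{-200}d^{-112}$, so Theorem~\ref{thm:balancing} includes it, explicit constant and all.

The role of parity was first seen in the plane.
Erd\H{o}s \cite{Erdos} conjectured that, for planar unit vectors, Theorem~\ref{thm:beck} holds with radius $1$, and the example above refutes this for even $n$.
For odd $n$, Swanepoel \cite{Swanepoel} proved that at least one signed sum has norm at most $1$; see also \cite{BGG}.
He, Ju\v{s}kevi\v{c}ius, Narayanan, and Spiro \cite{HJNS} revived the conjecture of Erd\H{o}s for odd $n$.
Hollom, Portier, and Souza \cite{HPS} disproved this version too, and asked whether Swanepoel's theorem extends to $\RR^d$ with radius $\sqrt{d-1}$.
The theorem of Hollom and Sorkin was the first progress on their question, which Zhao and Li \cite{ZL} recently answered in the affirmative.
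Thus the best constant in Theorem~\ref{thm:balancing} is known to be $\eps=1$; our argument does not reach this value.

Both of the earlier proofs in dimension $d\geq3$ need a good deal of structural information.
Hollom and Sorkin divide into cases according to whether the vectors cluster around an orthonormal basis, and prove a stability result for approximating the points of a zonotope by signed sums.
Zhao and Li analyse the faces of dimension up to four of a section of the cube, and exclude a final, icosahedral, configuration by an eigenvalue estimate.
The proof below looks at just two points of such a section, and uses only a variance computation and the triangle and Cauchy--Schwarz inequalities.

Its ingredients all have precedents.
The two lemmas of Section~\ref{sec:preliminaries} are the usual tools for proving the bound $\sqrt d$; see \cite{BG,Beck}.
Nearly parallel vectors are paired off in \cite{HJNS,HPS,HS}.
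The closest work is that of Zhao and Li.
Their proof \cite[Section~1.2]{ZL} also begins by merging groups of even size into short vectors and showing that, at each vertex of the resulting section, the vectors with coefficient $\pm1$ have a short sum.
The exchange of one coordinate for another in our Step~3, including the treatment of the case $i=j$, appears in their paper on the $\ell_1$-norm \cite[Section~4]{ZLone}.
What we add is the observation that, if one merges only pairs, at a fixed threshold, then a single exchange already finishes the proof.

\subsection{AI use and formal verification}

This note was produced by an AI system (Claude).
Its proofs have not been checked in a proof assistant.

\subsection{Paper outline and notation}

We relax the signs to real coefficients, with the following notation.

\begin{definition}
    For a sequence $W=(w_1,\dotsc,w_m)$ of vectors in $\RR^d$, let
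    \begin{equation*}
        K(W)\coloneqq\Big\{\lambda\in[-1,+1]^m : \sum_{i=1}^m\lambda_iw_i=0\Big\}.
    \end{equation*}
    An index $i$ is \emph{fixed} for $\lambda\in K(W)$ if $\abs{\lambda_i}=1$, and \emph{free} otherwise.
    We write $F(\lambda)$ for the set of free indices, and define the \emph{fixed sum} of $\lambda$ by
    \begin{equation}
    \label{eq:fixed-sum}
        z(\lambda)\coloneqq\sum_{i\notin F(\lambda)}\lambda_iw_i=-\sum_{i\in F(\lambda)}\lambda_iw_i.
    \end{equation}
\end{definition}

Section~\ref{sec:preliminaries} contains two lemmas about $K(W)$, and Theorem~\ref{thm:balancing} is proved in Section~\ref{sec:balancing}.
The idea is to take a counterexample and merge nearly parallel pairs until none is left.
Every point with at most $d$ free indices then has a small fixed sum.
Parity provides a spare unit vector, with which we pass from one such point to another.
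The two fixed sums differ by a signed sum of two unit vectors, and so these form a pair that should have been merged.

Section~\ref{sec:variants}, which is not needed for Theorem~\ref{thm:balancing}, gives two variants of the argument, and Section~\ref{sec:conclusion} lists two questions.


\section{Preliminary results}
\label{sec:preliminaries}

In this section, $W=(w_1,\dotsc,w_m)$ is any sequence of vectors in $\RR^d$.
The first lemma rounds a point of $K(W)$ to a choice of signs.

\begin{lemma}
\label{lem:round}
    For every $\lambda\in K(W)$, some signed sum of $W$ has squared norm at most $\sum_{i\in F(\lambda)}(1-\lambda_i^2)\norm{w_i}^2$.
\end{lemma}

\begin{proof}
    Take independent random signs $\xi_i\in\setmp$ with $\EE\xi_i=\lambda_i$.
    Then
    \begin{equation*}
        \EE\norm[\Big]{\sum_{i=1}^m\xi_iw_i}^2
        =\EE\norm[\Big]{\sum_{i=1}^m(\xi_i-\lambda_i)w_i}^2
        =\sum_{i=1}^m(1-\lambda_i^2)\norm{w_i}^2,
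    \end{equation*}
    and the fixed indices contribute nothing to the last sum.
\end{proof}

The second lemma uses a linear dependence to push one coefficient to a new sign.

\begin{lemma}
\label{lem:move}
    Let $\lambda\in K(W)$, and let $J$ be a set of $d+1$ indices, at most one of which is fixed for $\lambda$.
    Then there are $\mu\in K(W)$ and $i\in J$ such that $\mu$ agrees with $\lambda$ outside $J$, $\abs{\mu_i}=1$, and $\mu_i\neq\lambda_i$.
\end{lemma}

\begin{proof}
    As $\abs{J}>d$, there is a non-zero $\beta\in\RR^m$, supported on $J$, with $\sum_k\beta_kw_k=0$.
    If $J$ contains a fixed index $j$, choose the sign of $\beta$ so that $\beta_j\lambda_j\leq0$.
    Then $\lambda+t\beta\in K(W)$ for all small $t>0$.
    Let $\mu=\lambda+t\beta$, with $t$ as large as possible subject to $\mu\in K(W)$.
    Since $t$ cannot be increased, some $i$ has $\beta_i\neq0$ and $\abs{\mu_i}=1$, and then $\mu_i-\lambda_i=t\beta_i\neq0$.
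\end{proof}


\section{Bounds for \texorpdfstring{$d\geq1$}{all d}}
\label{sec:balancing}

\begin{proof}[Proof of Theorem~\ref{thm:balancing}]
    Suppose, for a contradiction, that every signed sum of $v_1,\dotsc,v_n$ has squared norm greater than $d-\eps$.

    \medskip

    \textbf{Step 1. Merging nearly parallel pairs.}
    Call a vector \emph{short} if its squared norm is at most $1-\eps$.
    As long as two terms $v,v'$ of the sequence are unit vectors for which $v+v'$ or $v-v'$ is short, replace them by that one short vector.
    We end with a sequence $W=(w_1,\dotsc,w_m)$ of unit vectors and short vectors, in which no two unit terms have a short sum or difference.
    The number of unit terms has the parity of $n$, so it is not $d$.
    Every signed sum of $W$ is a signed sum of $v_1,\dotsc,v_n$, and so has squared norm greater than $d-\eps$.

    \medskip

    \textbf{Step 2. Fixed sums are small.}
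    Let $\lambda$ be any point of $K(W)$ with $\abs{F(\lambda)}\leq d$.
    Lemma~\ref{lem:round} gives
    \begin{equation*}
        \sum_{i\in F(\lambda)}(1-\lambda_i^2)\norm{w_i}^2>d-\eps.
    \end{equation*}
    Each summand is at most $1$, so there must be $d$ summands, and none can come from a short vector.
    Hence
    \begin{equation}
    \label{eq:free}
        \abs{F(\lambda)}=d,\qquad
        \norm{w_i}=1\text{ for all }i\in F(\lambda),\qquad\text{and}\qquad
        \sum_{i\in F(\lambda)}\lambda_i^2<\eps.
    \end{equation}
    By \eqref{eq:fixed-sum} and the Cauchy--Schwarz inequality,
    \begin{equation}
    \label{eq:small}
        \norm{z(\lambda)}\leq\sum_{i\in F(\lambda)}\abs{\lambda_i}<\sqrt{d\eps}.
    \end{equation}

    \medskip

    \textbf{Step 3. One exchange.}
    The set $K(W)$ contains $0$, so we may choose $\lambda\in K(W)$ with as few free indices as possible.
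    Then $\abs{F(\lambda)}\leq d$, since applying Lemma~\ref{lem:move} to $d+1$ free indices would reduce their number.
    By \eqref{eq:free}, the free indices account for exactly $d$ unit terms of $W$.
    The total number of unit terms is not $d$, so there is a unit vector $w_j$ with $j\notin F(\lambda)$.

    Apply Lemma~\ref{lem:move} with $J=F(\lambda)\cup\{j\}$ to obtain $\mu$ and $i$.
    We have $F(\mu)\subseteq J\setminus\{i\}$, so Step~2 applies to $\mu$ as well, and shows that $F(\mu)=J\setminus\{i\}$.
    Thus the only fixed index in $J$ is $j$ for $\lambda$, and $i$ for $\mu$.
    As the two points agree outside $J$, \eqref{eq:small} yields
    \begin{equation}
    \label{eq:exchange}
        \norm{\lambda_jw_j-\mu_iw_i}=\norm{z(\lambda)-z(\mu)}<2\sqrt{d\eps}=\sqrt{1-\eps}.
    \end{equation}
    If $i\neq j$, then the unit terms $w_i$ and $w_j$ have a short sum or difference, contrary to Step~1.
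    If $i=j$, then $\mu_j\neq\lambda_j$ forces $\mu_j=-\lambda_j$, so the left-hand side of \eqref{eq:exchange} equals $2$, which is again a contradiction.
\end{proof}


\section{Savings independent of the dimension}
\label{sec:variants}

The dependence of $\eps$ on $d$ comes only from \eqref{eq:small}.
It can be removed by substituting a moment computation of Zhao and Li \cite[Section~1.2]{ZL}, which we reproduce in the form needed here.

\begin{proposition}
\label{prop:fifth}
    Theorem~\ref{thm:balancing} holds with $\eps=1/5$.
\end{proposition}

\begin{proof}
    Follow Section~\ref{sec:balancing}, with $\eps=1/5$, as far as \eqref{eq:free}.
    Write $z=z(\lambda)$, let all sums range over $F(\lambda)$, and put $u=\sum_i\lambda_i^2<\eps$.
    For independent uniform signs $\xi_i$, the weight $Q=(1+\sum_i\lambda_i\xi_i)^2$ satisfies
    \begin{equation*}
        \EE Q=1+u,\qquad \EE(Q\xi_i)=2\lambda_i,\qquad \EE(Q\xi_i\xi_k)=2\lambda_i\lambda_k\quad(i\neq k).
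    \end{equation*}
    Now $z+\sum_i\xi_iw_i$ is always a signed sum of $W$, while \eqref{eq:fixed-sum} gives $\sum_i\lambda_i\inner{z}{w_i}=-\norm{z}^2$ and $\sum_{i\neq k}\lambda_i\lambda_k\inner{w_i}{w_k}=\norm{z}^2-u$.
    Therefore
    \begin{align*}
        (1+u)(d-\eps)
        &<\EE\Big(Q\,\norm[\Big]{z+\sum_i\xi_iw_i}^2\Big)\\
        &=(1+u)(\norm{z}^2+d)-4\norm{z}^2+2(\norm{z}^2-u).
    \end{align*}
    This rearranges to $(1-u)\norm{z}^2<(1+u)\eps-2u\leq(1-u)\eps$, so $\norm{z}<\sqrt\eps$.
    As $2\sqrt\eps=\sqrt{1-\eps}$, Step~3 goes through with this bound in place of \eqref{eq:small}.
\end{proof}

Steps~1 and~3 make no use of the inner product, and so the argument also applies to other norms.
In this setting the bound without a parity condition is $d$ (see \cite{BG,BGG}), attained by the standard basis of $\ell_1^d$.

\begin{proposition}
\label{prop:norms}
    Let $X$ be a real normed space of dimension $d$.
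    If $v_1,\dotsc,v_n\in X$ are unit vectors and $n\not\equiv d\pmod2$, then they have a signed sum of norm at most $d-1/3$.
\end{proposition}

\begin{proof}
    Suppose not, and carry out Step~1, now calling $w$ short if $\norm{w}_X\leq2/3$.
    Given $\lambda\in K(W)$ with $\abs{F(\lambda)}\leq d$, let $\eta_i$ be a sign nearest to $\lambda_i$.
    Then
    \begin{equation*}
        d-\frac13<\norm[\Big]{\sum_{i=1}^m(\eta_i-\lambda_i)w_i}_X\leq\sum_{i\in F(\lambda)}(1-\abs{\lambda_i})\norm{w_i}_X.
    \end{equation*}
    As in Step~2, there are exactly $d$ free indices, all belonging to unit vectors, and hence $\norm{z(\lambda)}_X\leq\sum_{i\in F(\lambda)}\abs{\lambda_i}<1/3$.
    Step~3 now gives $\norm{\lambda_jw_j-\mu_iw_i}_X<2/3$, with the same contradiction as before.
\end{proof}


\section{Concluding remarks and open problems}
\label{sec:conclusion}

Our proof needs the merged vectors to have squared norm at most $1-\eps$, so that their indices cannot be free in Step~2.
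It also needs the difference of two fixed sums to fall below the same threshold.
These demands conflict as $\eps$ approaches $1$, which leaves the following question.

\begin{question}
    Does the sharp bound $\sqrt{d-1}$ of Zhao and Li have a comparably short proof?
\end{question}

For general norms, Swanepoel \cite{Swanepoel} suggested the bound $d-1$.
He proved it for $d=2$, and Zhao and Li \cite{ZLone} proved it for $\ell_1^d$.
As far as we know, the general case is open.

\begin{question}[Swanepoel]
    Can $d-1/3$ be replaced by $d-1$ in Proposition~\ref{prop:norms}?
\end{question}


\end{document}
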